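\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\restr}{\!\upharpoonright\!}
\newcommand{\conv}{\!\downarrow}
\newcommand{\strA}{\mathcal{A}}
\newcommand{\strB}{\mathcal{B}}
\newcommand{\spX}{\mathcal{X}}
\newcommand{\famP}{\mathcal{P}}
\newcommand{\dega}{\mathbf{a}}
\newcommand{\degb}{\mathbf{b}}
\newcommand{\degc}{\mathbf{c}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title{Lowness for isomorphism, exact pairs, and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Franklin and Solomon that an increasing sequence of low for isomorphism degrees has an exact pair with a low for isomorphism join. Exactness and lowness both follow from one elementary lemma on avoiding closed sets. We also give short proofs of their theorems separating lowness for isomorphism from computable traceability in the hyperimmune-free degrees.
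\end{abstract}

\maketitle

\section{Introduction}

A Turing degree is low for isomorphism if any two computable structures that are isomorphic via a map computable in that degree are computably isomorphic. The notion is due to Franklin and Solomon, who showed that every 2-generic degree has this property, while Martin-L\"of random degrees and degrees that separate computably inseparable c.e.\ sets never do \cite{fs14}. Franklin and Turetsky later characterized these degrees as the ones that compute no element of any $\Pi^0_1$ class without computable elements \cite{ft}.

The join of two low for isomorphism degrees need not be low for isomorphism. Nevertheless, Franklin and Solomon proved in \cite{fs19} that an increasing sequence of such degrees always has an upper bound of the same kind, and even an exact pair whose join is of this kind. Their proof, the only earlier one we know, extends the exact pair construction of Kleene, Post, and Spector \cite{kp,spector}. Alongside the coding requirements, it has one family of requirements that looks for disagreements between pairs of functionals, and another that tries in turn to make a functional partial, not onto, or not a partial isomorphism. The two families have separate verifications, the second by a back-and-forth argument.

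In Section \ref{sec:exact}, we replace both families with a single lemma about closed sets, whose proof amounts to finding a path through a c.e.\ tree with no dead ends. Applied to sets of isomorphisms, the lemma gives lowness. Applied to singletons, it gives exactness. Thus we never compare two functionals, and there is no division into cases and no back-and-forth argument. The only outside result used is the Baire category theorem. The versions for non-DNC and non-PA degrees, which need further arguments in \cite{fs19}, come with no extra work.

In Section \ref{sec:trace}, we reprove the other two theorems of \cite{fs19}, which say that neither of computable traceability and lowness for isomorphism implies the other among the hyperimmune-free degrees. There we also use the hyperimmune-free basis theorem.

The tools we combine are not new. That the isomorphisms between two structures form a closed set once they are paired with their inverses is observed in \cite{ft}; we do not use the characterization proved there. Our basic open sets are essentially the conditions of the Kleene--Post--Spector construction. Lemma \ref{lem:meager} adapts to these conditions the classical fact that only meager many sets compute an element of a $\Pi^0_1$ class with no computable element (see \cite{js}), and trees without dead ends play the same role in the study of degree spectra \cite{montalban}. Obtaining the second half of an exact pair by avoiding countably many cones is also a familiar idea; compare \cite{soskov}.

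We write $\lambda$ for the empty string, $\sigma*i$ for $\sigma$ followed by $i$, and $[T]$ for the set of paths through a tree $T$. The letter $\Phi$ ranges over Turing functionals, and a computation from a finite oracle $\sigma$ runs for at most $|\sigma|$ steps. Finite structures are irrelevant here, so the domains of computable structures may be identified with $\omega$.

\section{Exact pairs}\label{sec:exact}

Degrees $\degb$ and $\degc$ are an exact pair for a sequence $\dega_0\leq\dega_1\leq\ldots$ if the degrees below both $\degb$ and $\degc$ are exactly the degrees below some $\dega_n$. We do not need the sequence to be strictly increasing.

\begin{thm}[Franklin and Solomon \cite{fs19}]\label{thm:exact}
If each of the degrees $\dega_0\leq\dega_1\leq\ldots$ is low for isomorphism, then they have an exact pair $\degb,\degc$ for which $\degb\oplus\degc$, and so also $\degb$ and $\degc$, are low for isomorphism.
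\end{thm}

We first express lowness in terms of closed sets. For computable structures $\strA$ and $\strB$ in the same language, let
\[
\Iso(\strA,\strB)=\{f\oplus f^{-1}\mid f\text{ is an isomorphism from $\strA$ onto $\strB$}\}.
\]
This set is closed in $\omega^\omega$: if $f$ and $g$ are not mutually inverse, or $f$ does not preserve the truth value of some atomic formula, then finitely many values of $f\oplus g$ show this. Let $\famP$ be the countable family of those sets $\Iso(\strA,\strB)$ that have no computable element. Since a bijection computes its inverse,
\begin{equation}\label{eq:low}
X\text{ is low for isomorphism}\iff X\text{ computes no element of }\textstyle\bigcup\famP.
\end{equation}

\begin{notation}
Fix sets $A_n\in\dega_n$. The $n$-th \emph{column} of $X\subseteq\omega$ is $X^{[n]}=\{x\mid\langle x,n\rangle\in X\}$. Let
\[
\spX=\{X\subseteq\omega\mid X^{[n]}\text{ differs finitely from $A_n$ for every $n$}\}.
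\]
Every element of $\spX$ computes every $A_n$. A \emph{basic open set} of $\spX$ is obtained by specifying the entire columns $X^{[0]},\ldots,X^{[n]}$ for some $n$. Each column ranges over a countably infinite set, so $\spX$ is homeomorphic to $\omega^\omega$ and is not meager in itself. A convergent computation from $X$ consults only finitely many columns, so it persists on a neighborhood of $X$.
\end{notation}

\begin{lemma}\label{lem:meager}
Let $P\subseteq\omega^\omega$ be closed, and let $Z$ be a set such that no $Z\oplus A_n$ computes an element of $P$. Then only meager many $X\in\spX$ are such that $Z\oplus X$ computes an element of $P$.
\end{lemma}

\begin{proof}
Otherwise, for some $\Phi$, the set $D=\{X\in\spX\mid\Phi^{Z\oplus X}\in P\}$ is dense in a basic open set $N$. Say that $N$ specifies columns $0,\ldots,n$, and consider the tree of possible outputs
\[
W=\{\rho\in\omega^{<\omega}\mid\rho\subseteq\Phi^{Z\oplus X}\text{ for some }X\in N\},
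\]
where $\Phi^{Z\oplus X}$ may be partial. A binary string is an initial segment of an element of $N$ exactly when it agrees with the specified columns, and these columns are computable from $A_n$. By running $\Phi$ with all such strings in place of $X$, we see that $W$ is c.e.\ in $Z\oplus A_n$.

If $\rho\in W$, then $\{X\in N\mid\rho\subseteq\Phi^{Z\oplus X}\}$ is open and nonempty, so it meets $D$. Hence $\rho$ extends to an element of $P$ all of whose initial segments lie in $W$. In particular, $W$ has no dead ends, so by enumerating $W$, the oracle $Z\oplus A_n$ can compute a chain $\lambda=\rho_0\subsetneq\rho_1\subsetneq\ldots$ in $W$. Every $\rho_i$ extends to an element of $P$ and $P$ is closed, so $\bigcup_i\rho_i\in P$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By \eqref{eq:low}, the lemma applies to each $P\in\famP$ with $Z=\emptyset$. Since $\famP$ is countable, some $B\in\spX$ is low for isomorphism.

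As $B\oplus A_n\equiv_T B$ for all $n$, the lemma now applies to each $P\in\famP$ with $Z=B$. It also applies with $Z=\emptyset$ and $P=\{h\}$ for each of the countably many $h\leq_T B$ that no $A_n$ computes. Choose $C\in\spX$ outside all the resulting meager sets. Then $B\oplus C$ is low for isomorphism by \eqref{eq:low}, and any $h$ computable from both $B$ and $C$ is computable from some $A_n$. Both $B$ and $C$ lie in $\spX$ and so compute every $A_n$. Their degrees are therefore the required pair.
\end{proof}

The proof used nothing about $\famP$ except that it is a countable family of closed sets and that no $A_n$ computes an element of $\bigcup\famP$. In particular, we may take its only member to be the closed set of DNC functions, that is, of functions $f$ with $f(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)\conv$. We may likewise use the $\{0,1\}$-valued DNC functions, which are computed by exactly the PA degrees \cite{js}. This yields both corollaries in \cite{fs19}.

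\begin{cor}
Let $\mathcal{K}$ be the class of low for isomorphism degrees, of non-DNC degrees, or of non-PA degrees. Then each countable ideal contained in $\mathcal{K}$ has an upper bound in $\mathcal{K}$.
\end{cor}

\begin{proof}
List the ideal as $\mathbf{d}_0,\mathbf{d}_1,\ldots$, put $\dega_n=\mathbf{d}_0\oplus\cdots\oplus\mathbf{d}_n$, and take the degree $\degb\oplus\degc$ obtained above from the corresponding family $\famP$.
\end{proof}

\section{Computable traceability}\label{sec:trace}

A degree is hyperimmune-free if each function it computes is bounded by a computable function. Traceability strengthens this by limiting the number of possible values. Below, $D_k$ is the finite set with canonical index $k$.

\begin{definition}[Terwijn and Zambella \cite{tz}]
The degree of $X$ is \emph{computably traceable} if there is a computable, nondecreasing, unbounded $p$ with the following property: each $f\leq_T X$ admits a computable $r$ such that $f(n)\in D_{r(n)}$ and $|D_{r(n)}|\leq p(n)$ for all $n$.
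\end{definition}

\begin{thm}[Franklin and Solomon \cite{fs19}]\label{thm:trace}
Some computably traceable degree fails to be low for isomorphism.
\end{thm}

A \emph{completion} of a partial computable function $\psi$ with values in $\{0,1\}$ is an element of $2^\omega$ extending $\psi$. As in \cite{fs19}, our example is a completion of a function that has no computable completion. However, the construction of $\psi$ will not mention oracle computations. We only make the complement of its domain sparse, as for a dense simple set. The counting argument that then gives traceability comes from work on Schnorr triviality by Franklin and Stephan \cite{fst}; see also \cite{franklin}. The first lemma below is from \cite{fs14}, and we include a proof.

\begin{lemma}\label{lem:sep}
If $\psi$ has no computable completion, then no completion of $\psi$ is low for isomorphism.
\end{lemma}

\begin{proof}
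We define computable structures $\strA$ and $\strB$ on the same domain. It has elements $a_{n,0}$ and $a_{n,1}$ for every $n$, and an element $c_{n,s}$ whenever $\psi(n)$ converges in exactly $s$ steps. In both structures, one binary relation holds of the pairs $(a_{n,i},a_{m,j})$ with $n<m$. A second holds of the pairs $(c_{n,s},a_{n,0})$ in $\strA$ and of the pairs $(c_{n,s},a_{n,\psi(n)})$ in $\strB$.

A completion $C$ computes an isomorphism from $\strA$ to $\strB$: swap $a_{n,0}$ and $a_{n,1}$ when $C(n)=1$, and fix everything else. Conversely, by the first relation, any isomorphism sends each $a_{n,0}$ to some $a_{n,C(n)}$, and by the second, this $C$ is a completion. So no isomorphism is computable.
\end{proof}

\begin{lemma}\label{lem:sparse}
There is a $\{0,1\}$-valued partial computable $\psi$ with no computable completion such that, for every total computable $u$ and all but finitely many $n$, at most $n$ numbers below $u(n)$ lie outside $\dom\psi$.
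\end{lemma}

\begin{proof}
We build $\psi$ as the union of finite functions $\emptyset=\psi_0\subseteq\psi_1\subseteq\ldots$. Let $\delta_s(0)<\delta_s(1)<\ldots$ list the complement of $\dom\psi_s$. At each stage $s$ we visit one of the following strategies, according to a computable schedule that visits each infinitely often. No strategy acts more than once.
\begin{description}
\item[$\mathcal{R}_n$] If $\varphi_{n,s}(\delta_s(n))\conv$, give $\psi_{s+1}(\delta_s(n))$ a different value in $\{0,1\}$.
\item[$\mathcal{S}_{e,n}$ $(e\leq n)$] If $\varphi_{e,s}(n)\conv$, set $\psi_{s+1}(\delta_s(k))=0$ for all $k\geq n$ such that $\delta_s(k)<\varphi_e(n)$.
\end{description}
Only the finitely many strategies $\mathcal{R}_m$ and $\mathcal{S}_{e,m}$ with $m\leq n$ can move $\delta_s(n)$, so it reaches a limit. Thus if $\varphi_n$ is total, then $\mathcal{R}_n$ acts at some stage, and $\varphi_n$ is not a completion. If $u=\varphi_e$ is total and $n\geq e$, then $\mathcal{S}_{e,n}$ acts at some stage and leaves at most $n$ numbers below $u(n)$ outside the domain.
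\end{proof}

We use the hyperimmune-free basis theorem of Jockusch and Soare \cite{js} in its relativized form: for every $Z$, each nonempty $\Pi^0_1$ class in $2^\omega$ has an element $C$ such that every $(Z\oplus C)$-computable function is bounded by a $Z$-computable function.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Take $\psi$ from Lemma \ref{lem:sparse}. Its completions form a nonempty $\Pi^0_1$ class, so one of them, $C$, has hyperimmune-free degree. By Lemma \ref{lem:sep}, $C$ is not low for isomorphism.

Let $f=\Phi^C$ be total, and choose a computable $u$ such that $u(n)$ exceeds the running time and the use of $\Phi^C(n)$. For all but finitely many $n$, we can wait for a stage $s$ at which at most $n$ numbers below $u(n)$ lie outside $\dom\psi_s$. At most $2^n$ binary strings $\sigma$ of length $u(n)$ agree with $\psi_s$, and $C\restr u(n)$ is one of them. Let $D_{r(n)}$ consist of the convergent values $\Phi^\sigma(n)$ for these $\sigma$. For the finitely many remaining $n$, let $D_{r(n)}=\{f(n)\}$. This traces $f$ with bound $2^n$.
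\end{proof}

\begin{thm}[Franklin and Solomon \cite{fs19}]\label{thm:nontrace}
Some hyperimmune-free degree is low for isomorphism without being computably traceable.
\end{thm}

The proof is a pared-down version of the tree forcing in \cite{fs19}. We do not synchronize the branching levels of the trees, and \eqref{eq:low} replaces the separate treatment of partial isomorphisms and surjectivity.

\begin{proof}
Consider trees $T\subseteq\omega^{<\omega}$ whose nodes satisfy $\sigma(n)\leq n+1$ for all $n<|\sigma|$. A node $\tau$ is \emph{full} in $T$ if $\tau*i\in T$ for all $i\leq|\tau|+1$. A \emph{condition} is a nonempty computable tree of this kind in which every node has a full extension. If $T$ is a condition, then $[T]$ is compact and nonempty, and its leftmost path is computable because $T$ has no dead ends. For $\sigma\in T$, the nodes of $T$ comparable with $\sigma$ form a condition $T_\sigma$.

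We claim that for every condition $T$ and every $\Phi$, there is a condition $S\subseteq T$ such that $\Phi^X$ is total either for no $X\in[S]$ or for all $X\in[S]$. If there are $\sigma\in T$ and $n$ such that $\Phi^\tau(n)$ diverges for all $\tau\supseteq\sigma$ in $T$, take $S=T_\sigma$. Otherwise, compute finite sets $F_n\subseteq T$ as follows, starting with $F_0=\{\lambda\}$. For each $\sigma\in F_n$, search for one full $\tau\supseteq\sigma$ with $\Phi^\tau(n)\conv$, and put all its immediate successors into $F_{n+1}$. Let $S$ be the downward closure of $\bigcup_nF_n$. Strings in $F_n$ have length at least $n$, so $\rho\in S$ exactly when $\rho$ has an extension in $F_{|\rho|}$. Hence $S$ is computable, and it is a condition because the chosen nodes $\tau$ remain full. Every $X\in[S]$ extends an element of each $F_{n+1}$, so $\Phi^X$ is total. This proves the claim.

Starting from the largest condition, we form a decreasing sequence of conditions by carrying out the following countably many steps in some order. In each, $T$ is the current condition.
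\begin{enumerate}
\item For each $\Phi$, pass to the condition $S$ given by the claim. If $\Phi$ is total on $[S]$, then by compactness we can find, given $n$, a level of $S$ on which all the computations $\Phi^\tau(n)$ converge. Their maximum gives a computable bound on $\Phi^X$ for all $X\in[S]$.
\item For each $\Phi$ and each $P\in\famP$, again pass to $S$. If $\Phi$ is total on $[S]$, let $L$ be the leftmost path of $S$. Then $\Phi^L$ is computable and so is not in $P$. Since $P$ is closed, there is a $\sigma\subseteq L$ such that $\Phi^X\notin P$ for all $X\in[S_\sigma]$. Pass to $S_\sigma$.
\item For each computable $q$ with $|D_{q(n)}|\leq n+1$ for all $n$, choose a full $\tau\in T$ and an $i\leq|\tau|+1$ outside $D_{q(|\tau|)}$. Pass to $T_{\tau*i}$.
\end{enumerate}
By compactness, some $X$ is a path through all these conditions. Its degree is hyperimmune-free by the steps of the first kind and low for isomorphism by those of the second.

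Suppose that it were computably traceable with bound $p$, and fix a trace of $k\mapsto X\restr p(k+1)$. For $p(k)\leq n<p(k+1)$, this trace supplies at most $p(k)\leq n$ candidates for $X(n)$, one of them correct. Using $\{X(n)\}$ for $n<p(0)$, we obtain a computable $q$ with $X(n)\in D_{q(n)}$ and $|D_{q(n)}|\leq n+1$ for all $n$. The steps of the third kind rule this out.
\end{proof}

\begin{cor}
Among the hyperimmune-free degrees, computable traceability and lowness for isomorphism hold and fail in all four combinations.
\end{cor}

\begin{proof}
The degree $\mathbf{0}$ has both properties, and Theorems \ref{thm:trace} and \ref{thm:nontrace} give each without the other. For the last case, take $X$ from Theorem \ref{thm:nontrace} and $\psi$ from Lemma \ref{lem:sparse}. The basis theorem relative to $X$ gives a completion $C$ of $\psi$ such that $X\oplus C$ has hyperimmune-free degree. Both properties are closed downward, so this degree has neither.
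\end{proof}

\begin{thebibliography}{99}

\bibitem{franklin}
J.~N.~Y. Franklin, \emph{Hyperimmune-free degrees and Schnorr triviality}, J. Symbolic Logic \textbf{73} (2008), 999--1008.

\bibitem{fs14}
J.~N.~Y. Franklin and R.~Solomon, \emph{Degrees that are low for isomorphism}, Computability \textbf{3} (2014), 73--89.

\bibitem{fs19}
J.~N.~Y. Franklin and R.~Solomon, \emph{Lowness for isomorphism, countable ideals, and computable traceability}, arXiv:1909.06003 (2019).

\bibitem{fst}
J.~N.~Y. Franklin and F.~Stephan, \emph{Schnorr trivial sets and truth-table reducibility}, J. Symbolic Logic \textbf{75} (2010), 501--521.

\bibitem{ft}
J.~N.~Y. Franklin and D.~Turetsky, \emph{Taking the path computably travelled}, arXiv:1905.12199 (2019).

\bibitem{js}
C.~G. Jockusch, Jr. and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

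\bibitem{kp}
S.~C. Kleene and E.~L. Post, \emph{The upper semi-lattice of degrees of recursive unsolvability}, Ann. of Math. (2) \textbf{59} (1954), 379--407.

\bibitem{montalban}
A.~Montalb\'an, \emph{Computable Structure Theory: Within the Arithmetic}, Cambridge University Press, 2021.

\bibitem{soskov}
I.~N. Soskov, \emph{Degree spectra and co-spectra of structures}, Annuaire Univ. Sofia Fac. Math. Inform. \textbf{96} (2004), 45--68.

\bibitem{spector}
C.~Spector, \emph{On degrees of recursive unsolvability}, Ann. of Math. (2) \textbf{64} (1956), 581--592.

\bibitem{tz}
S.~A. Terwijn and D.~Zambella, \emph{Computational randomness and lowness}, J. Symbolic Logic \textbf{66} (2001), 1199--1205.

\end{thebibliography}

\end{document}
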